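\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\Sur}{\mathcal{S}ur}
\newcommand{\Fib}{\mathcal{F}ib}
\newcommand{\Hom}{\mathrm{Hom}}
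\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\modu}{\mathrm{Mod}_R}
\newcommand{\bg}{\mathrm{bg}\Aa}
\newcommand{\rbc}{r\text{-}\mathrm{bC}}
\newcommand{\spse}{\mathbf{SpSe}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\sH}{\underline{\mathbf{H}}}
\newcommand{\Zc}{\mathsf{Z}}
\newcommand{\Bd}{\mathsf{B}}
\newcommand{\Wt}{\mathsf{W}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\im}{im}

\title[Brown category structures on spectral sequences]{Brown category structures and localizations of spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Livernet and Whitehouse showed that spectral sequences form an almost Brown category, with the quasi-isomorphisms on a fixed finite page $r$ as weak equivalences. We extend this to $r=\infty$ and prove that one obtains a genuine Brown category exactly in that case. For finite $r$ no choice of fibrations gives a Brown category, and no Brown category has the same homotopy theory. We compute the localized $\infty$-category for every $r\leq\infty$ and characterize its limits. For spectral sequences of modules, we also find the universal enlargement of the weak equivalences which does give a Brown category.
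\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\setcounter{secnumdepth}{2}
\tableofcontents

\section{Introduction}

The early pages of a spectral sequence often depend on choices which the later pages forget. One is therefore led to invert, in the category $\spse$ of spectral sequences, the class $\Ee_r$ of morphisms which are invertible on all pages after the $r$-th. At the end of this scale is the class $\Ee_\infty$ of morphisms inducing an isomorphism of $E_\infty$-terms.

For finite $r$, Livernet and Whitehouse proved that spectral sequences of modules form an \emph{almost Brown category}, with weak equivalences $\Ee_r$ and with fibrations the morphisms which are surjective on pages $0$ to $r$ \cite[Theorem 5.3.1]{LW24}. This falls short of a category of fibrant objects in the sense of Brown~\cite{Brown}, because only acyclic fibrations are guaranteed to have pullbacks. In the sequel~\cite{LWpre} they embed $\spse$ in model categories of extended spectral sequences, show that $(\spse,\Ee_0)$ is a fibrant relative category, and compare the different finite $r$ by shift and d\'ecalage. They also exclude certain model structures having spectral sequences as fibrant objects.

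Nearby categories behave better. For the corresponding weak equivalences, filtered complexes and multicomplexes have model structures~\cite{CELW20,FGLW}, and $\mathbb N$-metric spaces form Brown categories of cofibrant objects~\cite{LRW}. One would like to know whether the defect of $\spse$ can be repaired by choosing other fibrations, and what the homotopy theory of $(\spse,\Ee_r)$ actually is. The problem of describing localizations of this kind is raised in~\cite{Liv26}. We answer both questions for all $0\leq r\leq\infty$. We work over any non-zero abelian category when $r$ is finite, and over any non-zero Grothendieck category when $r=\infty$.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:pullbacks} we prove that a morphism of spectral sequences has pullbacks along all morphisms if and only if it is surjective on every page. This is the converse of \cite[Lemma 3.2.2]{LW24}, and it constrains every Brown category structure on $\spse$.

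Our main result is Theorem~\ref{T:main}, in Section~\ref{sec:brown}. The almost Brown category structure exists for all $0\leq r\leq\infty$. For $r=\infty$ it is a Brown category. For finite $r$ there is no Brown category structure with weak equivalences $\Ee_r$, whatever the fibrations.

In Section~\ref{sec:localizations} we compute the $\infty$-categorical localizations. For finite $r$, Theorem~\ref{T:finite} gives an equivalence
\[
\spse[\Ee_r^{-1}]\;\simeq\;\DD_r\times_{\bg}\spse_{\geq r+1},
\]
where $\DD_r$ is the derived $\infty$-category of $r$-pages, $\bg$ is the category of bigraded objects and $\spse_{\geq r+1}$ is the ordinary category of spectral sequences starting on page $r+1$. For $r=\infty$, Theorem~\ref{T:infinite} says that $E_\infty$ identifies the localization with $\bg$. Theorem~\ref{T:limits} characterizes all limit cones for finite $r$. It implies that no non-zero object has a loop object, so the failure of Brown's axioms persists in every model of the same homotopy theory.

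Finally, in Section~\ref{sec:universal}, we find the optimal repair for finite $r$, in the case of modules. By Theorem~\ref{T:universal}, there is a smallest saturated class containing $\Ee_r$ which is the class of weak equivalences of a Brown category structure on $\spse$. It is obtained by making the direct sums of free discs trivial.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Aa$ is a non-zero abelian category. \emph{Whenever $E_\infty$-terms occur, and in particular when $r=\infty$, we assume that $\Aa$ is a Grothendieck category.} The main example is the category $\modu$ of modules over a non-zero ring $R$. As usual, we describe maps between subquotients by formulas on elements. Localizations are formed in a larger universe if necessary.

\subsection{Spectral sequences}\label{S:spse}

We use the grading conventions of~\cite{LW24}. Let $\bg$ be the category of $\ZZ^2$-graded objects of $\Aa$. A \emph{$k$-bigraded complex} is an object of $\bg$ with a differential of bidegree $(-k,1-k)$. These form an abelian category $k\text{-}\mathrm{bC}$, and we write $H$ for homology.

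\begin{defi}
Let $s\geq 0$. An object $A$ of $\spse_{\geq s}$ consists of $k$-bigraded complexes $(A_k,d_k)$ and isomorphisms $H(A_k)\cong A_{k+1}$, for $k\geq s$. A morphism $f$ consists of chain maps $f_k$ such that $H(f_k)$ corresponds to $f_{k+1}$. We put $\spse=\spse_{\geq 0}$.

We call $f$ a \emph{surjection} if every $f_k$ is an epimorphism, and an \emph{injection} if every $f_k$ is a monomorphism. The class of surjections is denoted $\Sur$.
\end{defi}

These categories are additive. A morphism of $\spse_{\geq s}$ is determined by its $s$-page, and it is invertible if that page is. Every $M\in\bg$ gives a \emph{constant} spectral sequence, with all pages $M$ and all differentials zero.

There are two useful symmetries. The automorphism $(p,q)\mapsto(q,2q-p)$ of $\ZZ^2$ takes the bidegree of $d_k$ to that of $d_{k-1}$, so regrading gives an isomorphism $\spse_{\geq s}\cong\spse$ under which page $k$ becomes page $k-s$. Negating bidegrees identifies $\spse^{\op}$ with the category of spectral sequences in $\Aa^{\op}$. Thus any statement proved for all abelian categories has a dual.

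For $A\in\spse$ we have the iterated boundaries and cycles
\[
0=\Bd_0A\subseteq\Bd_1A\subseteq\cdots\subseteq\Zc_1A\subseteq\Zc_0A=A_0 .
\]
Here $A_k=\Zc_kA/\Bd_kA$, and $d_k$ has kernel $\Zc_{k+1}A/\Bd_kA$ and image $\Bd_{k+1}A/\Bd_kA$. We write $[x]_k$ for the class in $A_k$ of $x\in\Zc_kA$.

\begin{defi}
The \emph{$E_\infty$-term} of $A$ is $E_\infty A=\Zc_\infty A/\Bd_\infty A$, where $\Zc_\infty A=\bigcap_k\Zc_kA$ and $\Bd_\infty A=\bigcup_k\Bd_kA$.
\end{defi}

For each $s$, the functor $E_\infty$ factors through $\spse_{\geq s}$, as one sees by dividing by $\Bd_sA$.

\subsection{Discs}

The following objects are the discs of \cite[Section 5.5]{LW24}, with arbitrary coefficients. For $M\in\bg$, let $\tau_kM$ be the translate of $M$ by $(-k,1-k)$, so $(\tau_kM)^{p,q}=M^{p+k,q+k-1}$.

\begin{defi}
The \emph{disc} $\Dd_k(M)$ is the spectral sequence whose $i$-page is $M\oplus\tau_kM$ for $i\leq k$ and $0$ for $i>k$, with $d_i=0$ for $i<k$ and $d_k(x,y)=(0,x)$. For $A\in\spse$, define $\Wt_kA\in\bg$ by
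\[
(\Wt_kA)^{p,q}=\{(x,y)\in(\Zc_kA)^{p,q}\oplus(\Zc_kA)^{p-k,q+1-k}\mid d_k[x]_k=[y]_k\}.
\]
\end{defi}

\begin{lem}\label{L:discs}
There are natural isomorphisms
\[
\Hom_{\spse}(\Dd_k(M),A)\cong\Hom_{\bg}(M,\Wt_kA)\qquad\text{and}\qquad\Wt_0A\cong A_0 .
\]
The first projection $\Wt_kA\to\Zc_kA$ is an epimorphism, and its kernel consists of the pairs $(0,y)$ with $y\in\Bd_kA$.
\end{lem}

\begin{proof}
A map of $0$-pages $\Dd_k(M)_0\to A_0$ is a pair $x,y$ of maps $M\to A_0$, of bidegrees $(0,0)$ and $(-k,1-k)$. It is compatible with $d_0,\dots,d_{k-1}$ exactly when $x$ and $y$ land in $\Zc_kA$. It is then compatible with $d_k$ exactly when $d_k[x]_k=[y]_k$. There are no further conditions, since the later pages of the disc vanish. The other assertions follow from the definition of $\Wt_k$.
\end{proof}

\subsection{Brown categories and their localizations}

Let $\Cc$ be a category with finite products, including a final object, and with classes $\Ww$ of weak equivalences and $\Fib$ of fibrations. Members of $\Ww\cap\Fib$ are called acyclic fibrations. Consider the following conditions.
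\begin{itemize}
\item[$(A)$] $\Ww$ contains the isomorphisms and has the two-out-of-three property.
\item[$(B)$] $\Fib$ contains the isomorphisms and is closed under composition.
\item[$(C)$] Acyclic fibrations have pullbacks along all morphisms, and these are again acyclic fibrations.
\item[$(C')$] Condition $(C)$ holds, and so does its analogue for fibrations.
\item[$(D)$] Every morphism is a composite $pi$, where $p$ is a fibration and $i$ is a section of an acyclic fibration.
\item[$(E)$] Every morphism to the final object is a fibration.
\end{itemize}

\begin{defi}[\cite{LW24,Brown}]
The triple $(\Cc,\Ww,\Fib)$ is an \emph{almost Brown category} if it satisfies $(A)$, $(B)$, $(C)$, $(D)$ and $(E)$. It is a \emph{Brown category} if it also satisfies $(C')$.
\end{defi}

Brown asks for path objects instead of $(D)$. His factorization lemma shows that this is equivalent, given $(A)$, $(B)$, $(C')$ and $(E)$.

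We write $\Cc[\Ww^{-1}]$ for the localization in the sense of $\infty$-categories. Its homotopy category is the ordinary localization. The class $\Ww$ is \emph{saturated} if it contains every morphism which becomes invertible there. If $\Cc$ is a Brown category, then $\Cc[\Ww^{-1}]$ has finite limits, and the localization functor sends pullbacks of fibrations to pullbacks \cite[Section 7.5]{Cis}.

Now let $\Cc$ be an almost Brown category and put $\Vv=\Ww\cap\Fib$. Let $\Span(A,Y)$ be the category whose objects are the diagrams $A\xleftarrow{v}X\xrightarrow{g}Y$ with $v\in\Vv$, and whose morphisms are the maps $X\to X'$ over both $A$ and $Y$. The next lemma is a case of the calculus of fractions of Dwyer and Kan~\cite{DK}, in the form given by Cisinski \cite[Section 7.2]{Cis}. We recall the argument, to make clear that $(C')$ is not used.

\begin{lem}\label{L:spans}
The classifying space of $\Span(A,Y)$ is equivalent to the mapping space $\Map(A,Y)$ in $\Cc[\Ww^{-1}]$, by a map sending $(v,g)$ to $gv^{-1}$. This is natural for functors preserving acyclic fibrations.
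\end{lem}

\begin{proof}
By $(A)$ and $(D)$, a functor inverts $\Ww$ if and only if it inverts $\Vv$. Let $\gamma$ be the localization functor. On functors to spaces, restriction $\gamma^*$ is fully faithful, with image the functors inverting $\Vv$. Its left adjoint $\gamma_!$ sends $\Hom(X,-)$ to $\Map(X,-)$.

Let $I$ be the full subcategory of $\Cc_{/A}$ on the maps $X\to A$ in $\Vv$, and form the homotopy colimit
\[
\Phi=\colim_{X\in I^{\op}}\Hom(X,-).
\]
Then $\Phi(Y)$ is the classifying space of $\Span(A,Y)$. For $Y'\to Y$ in $\Vv$, the functor $\Span(A,Y')\to\Span(A,Y)$ has the right adjoint $X\mapsto X\times_YY'$. So $\Phi$ inverts $\Vv$, and the unit $\Phi\to\gamma^*\gamma_!\Phi$ is an equivalence. Since each $X\to A$ becomes invertible and $I$ has a final object,
\[
\gamma_!\Phi\simeq\colim_{X\in I^{\op}}\Map(X,-)\simeq\Map(A,-).
\]
The resulting equivalence is assembled from the maps $\Hom(X,Y)\to\Map(X,Y)\simeq\Map(A,Y)$, which gives the formula and the naturality.
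\end{proof}

\section{Pullbacks of spectral sequences}\label{sec:pullbacks}

\subsection{Exact sequences}

The first part of the following lemma is \cite[Lemma 3.2.2]{LW24}.

\begin{lem}\label{L:exact}
\leavevmode
\begin{enumerate}
\item Surjections have kernels, and pullbacks along all morphisms. These are computed pagewise, and pullbacks of surjections are surjections. Dually, injections have cokernels, computed pagewise.
\item If $0\to K\to A\to Y\to0$ is exact on every page, then it stays exact after applying $\Zc_k$, $\Bd_k$ or $\Wt_k$, for any finite $k$.
\item For such a sequence, $0\to E_\infty K\to E_\infty A\to E_\infty Y$ is exact. Consequently $E_\infty$ preserves pullbacks of surjections.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f\colon A\to Y$ be a surjection. Since $H(f_k)$ is an epimorphism, the long exact sequence gives $H(\ker f_k)\cong\ker f_{k+1}$. So the kernels form a spectral sequence, whose universal property can be checked page by page. The pullback of $f$ along $g\colon X\to Y$ is the kernel of the surjection $(g,-f)\colon X\oplus A\to Y$.

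(2) On each page the connecting map in homology is zero, because the next page is short exact. By the snake lemma, the kernels of $d_k$ form a short exact sequence, and hence so do the images of $d_k$. Now apply the nine lemma to the natural sequences
\[
0\to\Bd_kA\to\Bd_{k+1}A\to\im d_k\to0,\qquad 0\to\Bd_kA\to\Zc_kA\to A_k\to0 .
\]
The first gives exactness of $\Bd_k$ by induction, and the second then gives that of $\Zc_k$. By Lemma~\ref{L:discs}, $\Wt_k$ is an extension of $\Zc_k$ by a translate of $\Bd_k$, so it is exact too.

(3) Filtered colimits are exact in $\Aa$ and limits are left exact. So by (2) the sequence of the $\Bd_\infty$ is short exact and that of the $\Zc_\infty$ is left exact. The snake lemma, applied to the inclusion of the former in the latter, gives the first claim. The second follows from the description of pullbacks as kernels.
\end{proof}

\subsection{The morphisms admitting all pullbacks}

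Kernels in $\spse$ need not be computed pagewise. They are nevertheless severely restricted.

\begin{prop}\label{P:kernel}
Suppose that $f\colon A\to Y$ has a kernel in $\spse$. Then $f$ factors as $A\to Q\to Y$, where $A\to Q$ is a surjection and $Q_0\to Y_0$ is the inclusion of $\im f_0$. In particular, if $f_0$ is an epimorphism, then $f$ is a surjection.
\end{prop}

\begin{proof}
Let $\iota\colon K\to A$ be the kernel. Mapping in from discs and using Lemma~\ref{L:discs}, we find that
\[
0\lra\Wt_kK\lra\Wt_kA\lra\Wt_kY
\]
is exact for every $k$. For $k=0$ this says $K_0=\ker f_0$. Up to translation, $\Bd_kA$ is the kernel of the first projection $\Wt_kA\to A_0$. As kernels commute with kernels, $0\to\Bd_kK\to\Bd_kA\to\Bd_kY$ is exact, that is, $\Bd_kK=K_0\cap\Bd_kA$. Hence
\[
\ker\iota_k=(\Zc_kK\cap\Bd_kA)/\Bd_kK=0 .
\]
So $\iota$ is an injection, and we take $Q$ to be its cokernel. If $f_0$ is an epimorphism, then $Q\to Y$ is invertible on page $0$ and therefore invertible.
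\end{proof}

\begin{teo}\label{T:pullbacks}
A morphism of spectral sequences has a pullback along every morphism if and only if it is a surjection.
\end{teo}

\begin{proof}
One direction is Lemma~\ref{L:exact}. Suppose that $f\colon A\to Y$ has all pullbacks, and put $J=\im f_0$. For every $g\colon X\to Y$, the morphism $(f,g)\colon A\oplus X\to Y$ has a kernel. By Proposition~\ref{P:kernel} it factors through a surjection onto a spectral sequence $Q$ with $Q_0=J+\im g_0\subseteq Y_0$. We make two choices of $g$.

First take $X=\Dd_1(M)$, where $\tau_1M=\Bd_1Y$, and $g_0(x,y)=y$. This is a morphism by Lemma~\ref{L:discs}, and $Q_0=J+\Bd_1Y$. The summand $\tau_1M$ of $X_0$ is a $d_1$-boundary of a summand which maps to zero. Since $X\to Q$ is a morphism, Lemma~\ref{L:discs} shows that
\[
\Bd_1Y\subseteq\Bd_1Q=d_0(Q_0)=d_0(J).
\]
Thus $d_0(Y_0)=d_0(J)$, and so $Y_0=J+\Zc_1Y$.

Next take $X=\Dd_0(\Zc_1Y)$, with $g$ corresponding to the inclusion $\Zc_1Y\subseteq Y_0$. Now $Q_0=J+\Zc_1Y=Y_0$, so $(f,g)$ is a surjection. As $X_k=0$ for $k\geq1$, the map $f_k$ is an epimorphism for all $k\geq1$. The case $k=1$ gives $\Zc_1Y\subseteq J+d_0(Y_0)=J$. Hence $J=Y_0$, and $f_0$ is an epimorphism as well.
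\end{proof}

\begin{cor}\label{C:cover}
In any Brown category structure on $\spse$, all fibrations are surjections. Moreover, for every $Y$ there is a surjection $N\to Y$ such that $N\to0$ is an acyclic fibration.
\end{cor}

\begin{proof}
The first claim follows from $(C')$ and Theorem~\ref{T:pullbacks}. For the second, apply $(D)$ to $0\to Y$.
\end{proof}

\section{Brown category structures on spectral sequences}\label{sec:brown}

In this section $0\leq r\leq\infty$.

\subsection{Weak equivalences, fibrations and factorization}

\begin{defi}
For finite $r$, let $\Ee_r$ be the class of morphisms $f$ such that $f_k$ is invertible for all $k>r$, and let $\Fib_r$ be the class of those such that $f_k$ is an epimorphism for all $k\leq r$. Let $\Ee_\infty$ be the class of morphisms $f$ such that $E_\infty f$ is invertible, and let $\Fib_\infty=\bigcap_{r<\infty}\Fib_r=\Sur$.
\end{defi}

We have $\Ee_0\subseteq\Ee_1\subseteq\cdots\subseteq\Ee_\infty$, and $\Ee_r\cap\Fib_r=\Ee_r\cap\Sur$ for all $r$.

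For a spectral sequence $Y$, let $\Dd_k(\Wt_kY)\to Y$ correspond to the identity of $\Wt_kY$. Summing over all finite $k\leq r$, we obtain a natural morphism
\[
\varepsilon\colon N^rY=\bigoplus_k\Dd_k(\Wt_kY)\lra Y .
\]
For $r=\infty$ the sum exists and is formed pagewise, since direct sums in a Grothendieck category are exact.

\begin{lem}\label{L:cone}
The morphism $\varepsilon$ is in $\Fib_r$, and $N^rY\to0$ is in $\Ee_r$.
\end{lem}

\begin{proof}
The $k$-th summand maps onto $Y_k$, because $\Wt_kY\to\Zc_kY$ is an epimorphism. This proves the first claim. For finite $r$, the pages of $N^rY$ after the $r$-th vanish.

For $r=\infty$, put $N=N^\infty Y$ and $M_k=\Wt_kY$. Then $\Bd_\infty N=\bigoplus_k\tau_kM_k$, and
\[
\Zc_jN/\Bd_\infty N=\bigoplus_{k\geq j}M_k\subseteq\bigoplus_{k\geq0}M_k .
\]
The intersection of these subobjects is $E_\infty N$. It meets each $\bigoplus_{k<j}M_k$ trivially, so it is zero by exactness of filtered colimits.
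\end{proof}

\subsection{The main theorem}

For modules and finite $r$, the first sentence below is \cite[Theorem 5.3.1]{LW24}.

\begin{teo}\label{T:main}
For every $0\leq r\leq\infty$, the triple $(\spse,\Ee_r,\Fib_r)$ is an almost Brown category with functorial factorization. The following are equivalent.
\begin{enumerate}[(i)]
\item $r=\infty$.
\item $(\spse,\Ee_r,\Fib_r)$ is a Brown category.
\item $(\spse,\Ee_r,\Fib)$ is a Brown category for some class $\Fib$.
\end{enumerate}
\end{teo}

\begin{proof}
Axioms $(A)$, $(B)$ and $(E)$ are immediate. A morphism $u\colon X\to Y$ factors functorially as
\[
X\xrightarrow{\ \text{inclusion}\ }X\oplus N^rY\xrightarrow{\ (u,\varepsilon)\ }Y .
\]
By Lemma~\ref{L:cone}, the second map is in $\Fib_r$, and the projection $X\oplus N^rY\to X$ is an acyclic fibration. This proves $(D)$.

An acyclic fibration is a surjection, so its pullbacks exist and are surjections. They lie in $\Ee_r$: for finite $r$ because they are computed pagewise, and for $r=\infty$ by Lemma~\ref{L:exact}(3). This proves $(C)$.

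If $r=\infty$, the fibrations are the surjections, and Lemma~\ref{L:exact}(1) gives $(C')$. So (i) implies (ii), and clearly (ii) implies (iii). Suppose that (iii) holds with $r$ finite. By Corollary~\ref{C:cover}, every $Y$ receives a surjection from some $N$ with $N_{r+1}=0$, so $Y_{r+1}=0$. This fails for a non-zero constant spectral sequence.
\end{proof}

\subsection{Variants at the infinite page}

There are other candidates for the weak equivalences when $r=\infty$. One is $\bigcup_{r<\infty}\Ee_r$. For modules, Boardman's comparison theorem \cite[Section 7]{Boa} suggests another: the morphisms inducing isomorphisms on both $E_\infty$ and $RE_\infty=\lim^1_k\Zc_k$. This class contains the previous one, since $RE_\infty$ is unchanged on dividing the tower $\Zc_k$ by a fixed $\Bd_s$. Neither class gives a Brown category.

\begin{prop}
Let $\Aa=\modu$. In every Brown category structure on $\spse$, some weak equivalence fails to induce an isomorphism on $RE_\infty$.
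\end{prop}

\begin{proof}
Let $Y=\bigoplus_{k\geq0}\Dd_k(R)$, with $R$ in bidegree $(0,0)$. Then $(\Zc_kY)^{0,0}=\bigoplus_{j\geq k}R$, so $(RE_\infty Y)^{0,0}=\prod_jR/\bigoplus_jR$ is non-zero. Take $N\to Y$ as in Corollary~\ref{C:cover}. The maps $\Zc_kN\to\Zc_kY$ are onto by Lemma~\ref{L:exact}, and $\lim^1$ is right exact on towers of modules. Hence $RE_\infty N\neq0$, although $N\to0$ is a weak equivalence.
\end{proof}

\begin{rmk}
There is no $r\leq\infty$ for which $\spse$ is a Brown category of \emph{cofibrant} objects with weak equivalences $\Ee_r$. Otherwise the dual of Corollary~\ref{C:cover} would give, for each $Y$, an injection $Y\to N$ with $E_\infty N=0$, or with $N_{r+1}=0$ if $r$ is finite. By Lemma~\ref{L:exact} the same vanishing would hold for $Y$. Since $E_\infty$ is self-dual, the case $r=\infty$ of Theorem~\ref{T:main} is false over $\modu^{\op}$. So a hypothesis on $\Aa$ is needed in that case.
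\end{rmk}

\section{The localizations}\label{sec:localizations}

\begin{notation}
For $0\leq r\leq\infty$, we write $\LL_r=\spse[\Ee_r^{-1}]$, and $\HH_r$ for its homotopy category. For finite $r$, we write $\DD_r$ for the localization of $\rbc$ at the quasi-isomorphisms.
\end{notation}

The vectors $(-r,1-r)$ and $(1,1)$ form a basis of $\ZZ^2$, so $\rbc$ is the category of cochain complexes in $\Aa^{\ZZ}$. It is a Brown category with the epimorphisms as fibrations. Its localization $\DD_r$ is the derived $\infty$-category of $\Aa^{\ZZ}$, which is stable.

\subsection{Finite pages}

Let $r$ be finite. We first discard the pages before the $r$-th. This step is a form of the shift--d\'ecalage comparison of~\cite{LWpre}.

\begin{prop}\label{P:forget}
The forgetful functor $U\colon\spse\to\spse_{\geq r}$ induces an equivalence $\LL_r\simeq\spse_{\geq r}[\Ee_r^{-1}]$.
\end{prop}

\begin{proof}
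Define $S\colon\spse_{\geq r}\to\spse$ by giving $SX$ the $i$-page $X_r$, with zero differential, for each $i<r$. Both functors preserve $\Ee_r$ and $US$ is the identity. It suffices to join $SU$ to the identity by natural transformations with components in $\Ee_r$.

For $A\in\spse$, make $\Wt_rA$ an $r$-bigraded complex by $d(x,y)=(y,0)$. The map
\[
\pi\colon\Wt_rA\lra A_r,\qquad(x,y)\longmapsto[x]_r,
\]
is an epimorphism of complexes. Its kernel consists of all pairs with $x,y\in\Bd_rA$, and is acyclic. So we can define $A^\sharp\in\spse_{\geq r}$ with $r$-page $\Wt_rA$ and with the later pages of $A$, using the isomorphism $H(\pi)$. Then $\pi$ defines a morphism $A^\sharp\to UA$. There is also a morphism $SA^\sharp\to A$, given by $(x,y)\mapsto[x]_i$ on the pages $i\leq r$ and by the identity afterwards. The morphisms
\[
A\longleftarrow SA^\sharp\lra SUA
\]
are natural and lie in $\Ee_r$.
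\end{proof}

For spectral sequences $A$ and $Y$, call a map $A_r\to Y_r$ in $\DD_r$ \emph{extendable} if the induced map $A_{r+1}\to Y_{r+1}$ is the $(r+1)$-page of a morphism in $\spse_{\geq r+1}$. Such a morphism is unique.

\begin{teo}\label{T:finite}
For finite $r$, the square of $\infty$-categories
\[
\begin{tikzcd}[column sep=large]
\LL_r\arrow[r,"\text{forget}"]\arrow[d,"A\mapsto A_r"']&\spse_{\geq r+1}\arrow[d,"A\mapsto A_{r+1}"]\\
\DD_r\arrow[r,"H"']&\bg
\end{tikzcd}
\]
is a pullback. In particular, $\Map_{\LL_r}(A,Y)$ is the union of the extendable components of $\Map_{\DD_r}(A_r,Y_r)$.
\end{teo}

\begin{proof}
By Proposition~\ref{P:forget} we may replace $\spse$ by $\spse_{\geq r}$. By regrading and the case $r=0$ of Theorem~\ref{T:main}, this is an almost Brown category whose acyclic fibrations are the surjections in $\Ee_r$.

An object of the pullback is given by an $r$-bigraded complex, an object of $\spse_{\geq r+1}$, and an isomorphism from the homology of the former to the $(r+1)$-page of the latter. This is just an object of $\spse_{\geq r}$. So the functor to the pullback is essentially surjective. The right vertical functor is faithful, so the mapping spaces of the pullback are the unions of components in the statement. By Lemma~\ref{L:spans}, it remains to show that
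\[
\Span(A,Y)\lra\Span(A_r,Y_r)
\]
is an equivalence onto the full subcategory of those $(v,g)$ for which $gv^{-1}$ is extendable. Note that this subcategory is a union of components.

The functor takes values in this subcategory, and it is faithful. Given two spans $(X,v,g)$ and $(X',v',g')$ of spectral sequences, let $t\colon X_r\to X'_r$ be a chain map over $A_r$ and $Y_r$. Then $H(t)=(v'_{r+1})^{-1}v_{r+1}$. As $v'$ is invertible on all pages after the $r$-th, $t$ is the $r$-page of a morphism $X\to X'$. This morphism lies over $A$ and $Y$, because its $r$-page does. So the functor is full.

Finally, let $A_r\xleftarrow{v}X_r\xrightarrow{g}Y_r$ be a span of complexes with $gv^{-1}$ extendable. Put $X_k=A_k$ for $k>r$, using $H(v)$ to identify $H(X_r)$ with $X_{r+1}$. Then $v$ extends to an acyclic fibration $X\to A$, and $g$ extends to a morphism $X\to Y$ by hypothesis.
\end{proof}

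\begin{cor}\label{C:homotopy}
Let $r$ be finite and let $A,Y$ be spectral sequences.
\begin{enumerate}
\item $\HH_r(A,Y)$ is the subgroup of extendable maps in $\Ho(\DD_r)(A_r,Y_r)$. The category $\HH_r$ and the functor $\spse\to\HH_r$ are additive. A morphism of $\HH_r$ is invertible if and only if it is invertible on page $r+1$.
\item For $j\geq1$ and any base point, $\pi_j\Map_{\LL_r}(A,Y)\cong\Ho(\DD_r)(\Sigma^jA_r,Y_r)$. The functor $\LL_r\to\LL_{r+1}$ sends these groups to zero.
\item If $\Aa=\modu$ with $R$ hereditary, then $\HH_r(A,Y)\to\Hom_{\spse_{\geq r+1}}(A,Y)$ is onto, with kernel
\[
\prod_{p,q}\Ext^1_R\big(A_{r+1}^{p,q},\,Y_{r+1}^{p+r,q+r-1}\big).
\]
In particular, $\HH_r\simeq\spse_{\geq r+1}$ if $R$ is a field.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) and the formula in (2) are read off from Theorem~\ref{T:finite}. By Proposition~\ref{P:forget}, $\LL_r\to\LL_{r+1}$ factors through the ordinary category $\spse_{\geq r+1}$, which gives the rest of (2). Part (3) follows from (1) and the universal coefficient sequence for maps in the derived category of a hereditary ring.
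\end{proof}

\subsection{The infinite page}

Here the key point is that all subobjects of an $E_\infty$-term can be realized by surjections.

\begin{lem}\label{L:realize}
Let $Y$ be a spectral sequence and $M\subseteq E_\infty Y$ a subobject. There is a surjection $G\to Y$ which induces an isomorphism from $E_\infty G$ onto $M$.
\end{lem}

\begin{proof}
Let $\widetilde M\subseteq\Zc_\infty Y$ be the preimage of $M$, and let $Q$ be the constant spectral sequence on $Y_0/\widetilde M$. Since $\widetilde M$ contains every $\Bd_kY$, the formula $[x]_k\mapsto x+\widetilde M$ defines a morphism $Y\to Q$. The kernel of $E_\infty Y\to E_\infty Q=Y_0/\widetilde M$ is $M$. Let $G\to Y$ be the pullback of the surjection $N^\infty Q\to Q$. By Lemmas~\ref{L:exact} and~\ref{L:cone}, it is a surjection and $E_\infty G=E_\infty Y\times_{E_\infty Q}0=M$.
\end{proof}

\begin{teo}\label{T:infinite}
The functor $E_\infty$ induces an equivalence of $\infty$-categories $\LL_\infty\simeq\bg$.
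\end{teo}

\begin{proof}
Constant spectral sequences show that the functor is essentially surjective. Fix $A$ and $Y$. The category $\Span(A,Y)$ is the disjoint union of the subcategories $\Span_\phi$, indexed by the maps $\phi\colon E_\infty A\to E_\infty Y$, where $(v,g)\in\Span_\phi$ if $E_\infty(g)E_\infty(v)^{-1}=\phi$. By Lemma~\ref{L:spans}, we must show that each $\Span_\phi$ has contractible classifying space.

Let $\Gamma\subseteq E_\infty(A\oplus Y)$ be the graph of $\phi$. An object of $\Span_\phi$ is a morphism $X\to A\oplus Y$ such that $X\to A$ is a surjection and $E_\infty X$ maps isomorphically onto $\Gamma$. By Lemma~\ref{L:realize} there is such an object $G$ for which $G\to A\oplus Y$ is itself a surjection.

For $X\in\Span_\phi$, put $X'=X\times_{A\oplus Y}G$. By Lemma~\ref{L:exact}, the projection $X'\to X$ is a surjection and
\[
E_\infty X'=\Gamma\times_{E_\infty(A\oplus Y)}\Gamma=\Gamma .
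\]
So $X\mapsto X'$ is an endofunctor of $\Span_\phi$. The projections $X\leftarrow X'\to G$ are natural, and they join the identity functor to a constant functor.
\end{proof}

\subsection{Limits and colimits}

By Theorem~\ref{T:infinite}, $\LL_\infty$ is complete and cocomplete. For finite $r$ we have the following criterion.

\begin{teo}\label{T:limits}
Let $r$ be finite and let $F\colon I\to\LL_r$ be a diagram, indexed by any simplicial set. A cone $\lambda$ on $F$ with apex $L$ is a limit cone if and only if
\begin{enumerate}[(a)]
\item its image in $\DD_r$ is a limit cone, and
\item for every $k>r$, the maps $\lambda_{i,k}\colon L_k\to F(i)_k$, where $i$ runs over the vertices of $I$, are jointly monic.
\end{enumerate}
The dual criterion holds for colimits.
\end{teo}

\begin{proof}
For $T\in\LL_r$, consider the square of pointed spaces
\[
\begin{tikzcd}
\Map_{\LL_r}(T,L)\arrow[r]\arrow[d]&\lim_i\Map_{\LL_r}(T,F(i))\arrow[d]\\
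\Map_{\DD_r}(T_r,L_r)\arrow[r]&\lim_i\Map_{\DD_r}(T_r,F(i)_r).
\end{tikzcd}
\]
By Theorem~\ref{T:finite}, both vertical maps are inclusions of unions of components. The image on the left consists of the extendable maps. The image on the right consists of the points whose value at each vertex is extendable.

Suppose that $\lambda$ is a limit cone. The vertical maps become equivalences on taking loop spaces, and hence so does the bottom map. Thus $\Map_{\DD_r}(\Sigma T_r,-)$ sends the image of $\lambda$ to a limit cone. Every object of $\DD_r$ has the form $\Sigma T_r$, since $\DD_r$ is stable and every complex is the $r$-page of a spectral sequence. This proves (a).

So we may assume (a). The square then shows that $\lambda$ is a limit cone if and only if the following holds for all $T$.
\begin{itemize}
\item[$(*)$] A map $g\colon T_r\to L_r$ in $\DD_r$ is extendable whenever all the composites $T_r\to F(i)_r$ are extendable.
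\end{itemize}
We show that $(*)$ is equivalent to (b).

Assume (b), and let $t_i$ be the morphisms of $\spse_{\geq r+1}$ extending the composites. Put $g_{r+1}=H(g)$. Suppose that $g_k\colon T_k\to L_k$ has been defined, with $\lambda_{i,k}g_k=t_{i,k}$ for all $i$. Then $\lambda_{i,k}(d_kg_k-g_kd_k)=0$ for all $i$, so $g_k$ is a chain map by (b). The map $g_{k+1}=H(g_k)$ satisfies $\lambda_{i,k+1}g_{k+1}=t_{i,k+1}$. By induction $g$ is extendable.

Assume $(*)$. Let $k>r$, and let $J\subseteq L_k$ be a subobject killed by all the $\lambda_{i,k}$. Let $\widetilde J\subseteq\Zc_kL$ be its preimage, and take $T=\Dd_k(M)$ with $\tau_kM=\widetilde J$. The formula $g(x,y)=[y]_r$ defines a chain map $T_r\to L_r$, since $\widetilde J\subseteq\Zc_{r+1}L$. For each $i$, consider the maps
\[
T_j\lra F(i)_j,\qquad(x,y)\longmapsto\lambda_{i,j}[y]_j\qquad(r<j\leq k).
\]
For $j<k$ they take values in cycles, and for $j=k$ the map is zero. So they define a morphism of $\spse_{\geq r+1}$, which extends the composite $T_r\to F(i)_r$. By $(*)$, $g$ is extendable. The $k$-page of its extension is $g_k(x,y)=[y]_k$, and for all $x\in M$ we get
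\[
[x]_k=g_k(0,x)=g_kd_k(x,0)=d_kg_k(x,0)=0 .
\]
Thus $J=0$, which proves (b). The statement for colimits follows by passing to $\Aa^{\op}$.
\end{proof}

\begin{cor}\label{C:hopullback}
Let $r$ be finite.
\begin{enumerate}
\item A diagram $X\to Y\leftarrow A$ in $\LL_r$ has a pullback if and only if $X_k\oplus A_k\to Y_k$ is an epimorphism for every $k>r$.
\item The functor $\spse\to\LL_r$ sends pullbacks of surjections to pullbacks.
\item An object of $\LL_r$ has a loop object, or a suspension, if and only if it is zero.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $L$ be a pullback. By condition (b), $L_k\to X_k\oplus A_k$ is monic for every $k>r$. The long exact sequence provided by (a) then shows that
\[
0\lra L_k\lra X_k\oplus A_k\lra Y_k\lra0
\]
is exact for $k=r+1$. If it is exact for some $k$, then its own long exact sequence and (b) show that it is exact for $k+1$.

Conversely, assume the condition. The pagewise pullback exists in $\spse_{\geq r+1}$, as the kernel of a surjection. By the long exact sequence, its $(r+1)$-page is the homology of the pullback in $\DD_r$, compatibly with the projections. By Theorem~\ref{T:finite} the two squares define a square in $\LL_r$, and this satisfies (a) and (b).

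(2) Such a pullback is computed pagewise, which gives (b). On page $r$ it is a pullback of a fibration of complexes, which gives (a).

(3) Apply (1) to $0\to Y\leftarrow0$, and dualize.
\end{proof}

We can now add two conditions to Theorem~\ref{T:main} which depend only on the homotopy theory.

\begin{cor}\label{C:intrinsic}
For $0\leq r\leq\infty$, conditions (i)--(iii) of Theorem~\ref{T:main} are also equivalent to each of the following.
\begin{enumerate}[(i),start=4]
\item $\LL_r$ is equivalent to the localization of some Brown category.
\item $\LL_r$ has finite limits.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (iii) implies (iv), and (iv) implies (v) because the localization of a Brown category has finite limits. If $r$ is finite, a non-zero constant spectral sequence has no loop object in $\LL_r$, by Corollary~\ref{C:hopullback}. So (v) implies (i).
\end{proof}

\section{The universal Brown category structure}\label{sec:universal}

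In this section $\Aa=\modu$, and $r$ is finite. We also allow $r=-1$, with $\Ee_{-1}$ the class of isomorphisms and $\HH_{-1}=\spse$. We determine what has to be added to $\Ee_r$ to obtain a Brown category. The construction is modelled on the passage to the stable category modulo projectives, as in the work of Heller~\cite{Hel} and of Beligiannis and Marmaridis~\cite{BM}.

\subsection{Free spectral sequences}

\begin{defi}
A spectral sequence is \emph{free} if it has the form $\bigoplus_{k\geq0}\Dd_k(M_k)$, where each $M_k$ is free in every bidegree. Let $\sH_r$ be the quotient of $\HH_r$ by the ideal of maps which factor through a free spectral sequence. Let $\Eh_r$ be the class of morphisms of $\spse$ which become invertible in $\sH_r$.
\end{defi}

\begin{lem}\label{L:free}
Let $P$ be free and let $f\colon A\to Y$ be a surjection.
\begin{enumerate}
\item Every spectral sequence $X$ receives a natural surjection from a free spectral sequence $FX$.
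\item Every map $P\to Y$ lifts along $f$, both in $\spse$ and in $\HH_r$.
\item The morphism $f$ is in $\Eh_r$ if and only if it has a section in $\HH_r$ and its kernel is zero in $\sH_r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the definition of $N^\infty X$, replace each module $(\Wt_kX)^{p,q}$ by the free module on its underlying set.

(2) In $\spse$ this follows from Lemma~\ref{L:discs}, since $\Wt_kf$ is onto by Lemma~\ref{L:exact}. For $r\geq0$, a map $P\to Y$ in $\HH_r$ has the form $gv^{-1}$ with $v$ a surjection, by Lemma~\ref{L:spans}. By the first case $v$ has a section $s$ in $\spse$. So the map is represented by the morphism $gs$, which lifts.

(3) Suppose that $f\in\Eh_r$. Then there is $s\in\HH_r(Y,A)$ such that $1-fs=\beta\alpha$, where $\alpha\colon Y\to P'$ and $\beta\colon P'\to Y$ with $P'$ free. By (2), $\beta=f\beta'$ for some $\beta'$, and $s+\beta'\alpha$ is a section of $f$.

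So in both directions we may assume that $f$ has a section $s$ in $\HH_r$. Let $\iota\colon K\to A$ be the kernel. The map $(\iota,s)\colon K\oplus Y\to A$ is invertible on page $r+1$, and so it is invertible in $\HH_r$, by Corollary~\ref{C:homotopy} if $r\geq0$. It identifies $f$ with the projection $K\oplus Y\to Y$. This is invertible in $\sH_r$ exactly when $K$ is zero there.
\end{proof}

\subsection{The universal property}

\begin{teo}\label{T:universal}
Let $-1\leq r<\infty$.
\begin{enumerate}
\item The triple $(\spse,\Eh_r,\Sur)$ is a Brown category with functorial factorization, and its homotopy category is $\sH_r$. The class $\Eh_r$ is saturated and contains $\Ee_r$.
\item Let $(\spse,\Ww,\Fib)$ be any Brown category with $\Ee_r\subseteq\Ww$. Then $\Fib\subseteq\Sur$, and the localization functor for $\Ww$ factors uniquely through $\sH_r$. If $\Ww$ is saturated, then $\Eh_r\subseteq\Ww$.
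\end{enumerate}
\end{teo}

\begin{proof}
We first show that $\sH_r$ is the ordinary localization of $\spse$ at $\Ee_r$ together with the projections $A\oplus P\to A$, for $P$ free. These morphisms are invertible in $\sH_r$. A functor which inverts them factors uniquely through $\HH_r$. Suppose that $f,g\in\HH_r(A,Y)$ satisfy $f-g=\beta\alpha$, a composite through a free $P$. Then
\[
f=(g,\beta)\circ\binom{1}{\alpha}\qquad\text{and}\qquad g=(g,\beta)\circ\binom{1}{0}.
\]
Both column vectors are sections of the projection $A\oplus P\to A$, so the functor identifies them. Hence it identifies $f$ and $g$, as required. It follows that $\sH_r$ is also the ordinary localization at $\Eh_r$, and that $\Eh_r$ is saturated.

(1) Axioms $(A)$, $(B)$ and $(E)$ are immediate, and the factorization $X\to X\oplus FY\to Y$ gives $(D)$. Surjections are stable under pullback by Lemma~\ref{L:exact}. Let $f\colon A\to Y$ be a surjection in $\Eh_r$, and let $f'\colon A'\to X$ be its pullback along $g\colon X\to Y$. The kernels of $f$ and $f'$ agree. By Lemma~\ref{L:free}(3), $f$ has a section $s$ in $\HH_r$, and it suffices to find one for $f'$. For $r\geq0$ the square remains a pullback in $\LL_r$, by Corollary~\ref{C:hopullback}(2). So for every $r\geq-1$ it is a weak pullback in $\HH_r$. Since $g=f(sg)$, there is a map $X\to A'$ in $\HH_r$ with components $1_X$ and $sg$. This is the required section, and $(C')$ is proved.

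(2) The inclusion $\Fib\subseteq\Sur$ is in Corollary~\ref{C:cover}. Let $P$ be free. The same corollary gives a surjection $N\to P$ such that $N\to0$ is an acyclic fibration. This surjection splits, by Lemma~\ref{L:free}(2). So $A\oplus P\to A$ is a retract of $A\oplus N\to A$, which is an acyclic fibration by $(C)$. Therefore $A\oplus P\to A$ becomes invertible on localizing at $\Ww$, and the first paragraph applies.
\end{proof}

The case $r=-1$ applies to every Brown category structure on $\spse$: each of their localization functors factors through the category of spectral sequences modulo free ones. By Theorem~\ref{T:main}, we also have
\[
\Ee_r\subsetneq\Eh_r\subseteq\Ee_\infty\qquad(0\leq r<\infty).
\]
The second inclusion is strict as well, so these Brown categories retain more information than the $E_\infty$-term.

\begin{example}
Define $A$ by $A_k^{0,0}=\prod_{j\geq k}R$ and $A_k^{-j,1-j}=R$ for $j\geq k$, with all other terms zero. Let $d_k\colon A_k^{0,0}\to A_k^{-k,1-k}$ be the projection to the $k$-th factor. Then $E_\infty A=0$. We claim that $A\to0$ is not in any $\Eh_r$.

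Otherwise $A$ is a retract of a free $P=\bigoplus_j\Dd_j(M_j)$ in $\HH_r$, and hence in $\spse_{\geq r+1}$. Apply the functors $\Zc_k/\Bd_\infty$, for $k>r$, in bidegree $(0,0)$. We obtain an injective map
\[
\iota\colon\prod_{j>r}R\lra\bigoplus_{j>r}M_j^{0,0}
\]
which carries $\prod_{j\geq k}R$ into $\bigoplus_{j\geq k}M_j^{0,0}$ for each $k$. Let $e_k$ be the $k$-th unit vector. Choose $r<k_1<k_2<\cdots$ such that $\iota(e_{k_n})$ is supported in the interval $[k_n,k_{n+1})$. The image of $\sum_ne_{k_n}$ agrees with $\iota(e_{k_n})$ on that interval, for every $n$. So it has infinite support, which is impossible.
\end{example}

\end{document}
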